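\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Closed Formulas for Nahm Sums of Type $D$]{Closed Formulas for the Nahm Sums of the Dynkin Pairs $(X,D_n)$ and Their Duals}
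\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Dynkin diagram $X$ of type $A$, $D$ or $E$ and every $n\geq 3$, we evaluate the Nahm sum with matrix $\mathcal{C}(X)\otimes\mathcal{C}(D_n)^{-1}$ and its dual in the sense of Zagier. Both answers are governed by the subalgebra $\fk$ fixed by the Chevalley involution of the Lie algebra of type $X$. The first sum is a sum of specialized Weyl--Kac characters of $\widehat{\fk}$ at level $n$. The second is the constant term of the $n$-th power of a theta function against the denominator of $\widehat{\fk}$. Together with the known formulas in type $A$, this evaluates the Nahm sums of all pairs of $ADE$ diagrams except the nine pairs in which both diagrams are exceptional. The proofs use leading terms in lattice vertex algebras and a reduction to rank two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
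Let $q=e^{2\pi\ii\tau}$ with $\operatorname{Im}\tau>0$. For $m\in\mathbb{N}\cup\{\infty\}$ we write
\begin{align*}
(a;q)_m=\prod_{k=0}^{m-1}(1-aq^k),\quad (a_1,\dots,a_s;q)_m=\prod_{i=1}^s(a_i;q)_m,\quad (q)_m=(q;q)_m.
\end{align*}
The Rogers--Ramanujan identity
\begin{align}\label{RR}
\sum_{m\geq 0}\frac{q^{m^2}}{(q)_m}=\frac{1}{(q)_\infty}\sum_{j\in\Z}(-1)^jq^{j(5j+1)/2}
\end{align}
turns a $q$-hypergeometric series into a quotient of theta series. Its left side is the simplest interesting example of a \emph{Nahm sum}
\begin{align*}
f_{A,B,C}(q)=\sum_{m\in\mathbb{N}^d}\frac{q^{\frac12m^{\mathrm T}Am+m^{\mathrm T}B+C}}{(q)_{m_1}\cdots(q)_{m_d}},
\end{align*}
where $A$ is positive definite and $A,B,C$ are rational. Nahm \cite{Nahm} asked which of these series are modular, expecting the modular ones to be characters of rational conformal field theories. Zagier \cite{Zagier} settled the case $d=1$, tabulated candidates for $d=2,3$, and observed that they tend to come in dual pairs with matrices $A$ and $A^{-1}$. Cao and Wang \cite{CW} combined this duality with a lifting operation. They obtained nine sets of candidates with $d=4$ and evaluated four of them.

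The first example in \cite{CW} is the dual pair $2\mathcal{C}(D_4)^{-1}$, $\frac12\mathcal{C}(D_4)$, where $\mathcal{C}$ denotes the Cartan matrix. It belongs to the family
\begin{align}\label{F-defn}
F_{X,Y}(q):=f_{\mathcal{C}(X)\otimes\mathcal{C}(Y)^{-1},0,0}(q),
\end{align}
indexed by pairs of Dynkin diagrams, in which duality exchanges $X$ and $Y$. These sums come from integrable field theory \cite{KKMM,Nahm}. For each pair one would like an identity such as \eqref{RR} that names the conformal field theory behind the sum; see Sun and Wang \cite{SW} for recent work on this question.

Suppose that $X$ and $Y$ are of type $A$, $D$ or $E$. Such identities are known when one of them is of type $A$. For $Y=A_{n-1}$ the sum is a parafermionic character of level $n$, by the formula of Kuniba, Nakanishi and Suzuki \cite{KNS}, proved in \cite{Georgiev,BKP}. For $X=A_{n-1}$, Cherednik and Feigin \cite{CF} expressed it as a constant term. The pair $(A_1,D_n)$ also has a theta function formula, conjectured in \cite{KKMM} and proved by Warnaar \cite{Warnaar}. For pairs involving a tadpole diagram, which we do not treat, see \cite{WZ,CG,WW,Milas}. We know of no published evaluation for the remaining infinite families
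\[
(D_m,D_n),\qquad (E_m,D_n),\qquad (D_n,E_m).
\]
In this paper we evaluate all of them by two uniform formulas.

Let $\fg$ be the simple Lie algebra of type $X$, with rank $r$, Coxeter number $h$, Cartan subalgebra $\fh$, root lattice $Q$ and weight lattice $P$. We normalize the invariant form so that roots have norm $2$, and use it to identify Cartan subalgebras with their duals. Let $\fk\subset\fg$ be the fixed subalgebra of the Chevalley involution, so that $\dim\fk=rh/2$. Let $G$ be the simply connected group of $\fg$, and let $K\subset G$ be the connected subgroup with Lie algebra $\fk$. Fix a Cartan subalgebra $\ft$ of $\fk$, of dimension $\ell$, with positive roots $\Psi^+$, Weyl vector $\rho$ and Weyl group $W$. Put
\begin{align}\label{Delta-defn}
\Lambda=\{\gamma\in\ft:\exp(2\pi\ii\gamma)=1\text{ in }G\},\qquad
\Delta(z)=(q)_\infty^{\ell}\prod_{a\in\Psi^+}(z^{-a},qz^{a};q)_\infty.
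\end{align}
Here $z^\mu=e^{2\pi\ii(\mu,x)}$ with $x\in\ft$, and $z=q^y$ means $x=\tau y$. Set $N=n+h/2-1$ and
\begin{align}\label{chi-defn}
\chi_n(z)=\frac{1}{\Delta(z)}\sum_{\gamma\in\Lambda}\sum_{w\in W}\sgn(w)(-1)^{(2\rho,\gamma)}q^{\frac{N}{2}|\gamma|^2+(\rho,\gamma)}z^{w(N\gamma+\rho)-\rho}.
\end{align}
We shall see that $\chi_n$ is the character of a level $n$ module of the affine algebra $\widehat{\fk}$. In particular it is holomorphic in $x$.

For $\delta\in Q/2Q$, the element $\exp(\pi\ii\delta)$ of $G$ lies in $K$. Choose any $y_\delta\in\ft$ such that $\exp(2\pi\ii y_\delta)$ is conjugate to it in $K$. Table \ref{tab-data} lists these data.

\begin{theorem}\label{thm-1}
For every $X$ of type $A$, $D$ or $E$ and every $n\geq3$,
\begin{align}\label{eq-main-1}
F_{X,D_n}(q)=\sum_{\delta\in Q/2Q}q^{\frac n2|y_\delta|^2}\chi_n(q^{y_\delta}).
\end{align}
\end{theorem}

For the dual sum, let $\fh'\supset\ft$ be a Cartan subalgebra of $\fg$, with weight lattice $P'\cong P$. Put $\Theta(z)=\sum_{\mu\in P'}q^{|\mu|^2/2}z^\mu$, regarded as a function on $\ft$. We write $\CT$ for the constant term in $z$.

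\begin{theorem}\label{thm-2}
For every $X$ of type $A$, $D$ or $E$ and every $n\geq3$,
\begin{align}\label{eq-main-2}
F_{D_n,X}(q)=\frac{1}{(q)_\infty^{nr}}\CT\big[\Delta(z)\Theta(z)^n\big].
\end{align}
\end{theorem}

{\small
\begin{table}[htbp]
\centering
\caption{The data in Theorem \ref{thm-1}, in the usual coordinates for the classical algebra $\fk$. Here $p=\lfloor m/2\rfloor$, $0\leq j\leq p$, and exponents indicate repeated entries. The norm is $2\sum y_i^2$ for $A_{m-1}$ and $E_6$, and $\sum y_i^2$ otherwise.}\label{tab-data}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|l|}
\hline
$X$&$\fk$&$\Lambda$&number of classes $\delta$: point $y_\delta$\\
\hline
$A_{m-1}$&$\mathfrak{so}_m$&$\Z^p$&$\binom{m}{2j}$: $\eta_j=((\frac12)^j,0^{p-j})$\\
\hline
$D_m$&$\mathfrak{so}_m\oplus\mathfrak{so}_m$&$\Z^{2p}$, even sum&$\binom{m}{2j}$: $(\eta_j,\eta_j)$;\\
&&&$\binom{m}{2j}$: $(\eta_j,\eta_j)+(1,0^{2p-1})$\\
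\hline
$E_6$&$\mathfrak{sp}_8$&$\Z^4\cup(\Z+\frac12)^4$&$1$: $0$; \ $36$: $((\frac14)^4)$; \ $27$: $(\frac12,\frac12,0,0)$\\
\hline
$E_7$&$\mathfrak{sl}_8$&$\Z^8\cup(\Z+\frac12)^8$,&$1$: $0$; \ $63$: $((\frac14)^4,(-\frac14)^4)$;\\
&&sum zero&$63$: $((\frac12)^2,0^4,(-\frac12)^2)$; \ $1$: $((\frac34)^2,(-\frac14)^6)$\\
\hline
$E_8$&$\mathfrak{so}_{16}$&$\Z^8\cup(\Z+\frac12)^8$,&$1$: $0$; \ $120$: $((\frac14)^8)$;\\
&&even sum&$135$: $((\frac12)^4,0^4)$\\
\hline
\end{tabular}
\end{table}
}

For $X=A_1$, Theorem \ref{thm-1} is the identity of \cite{KKMM,Warnaar}, and $n=4$ gives the two matrices of Cao and Wang mentioned above. For $X=E_8$, the two $8n$-fold sums are expressed through the root system $D_8$:
\begin{align*}
F_{E_8,D_n}(q)&=\chi_n(1)+120q^{n/4}\chi_n(q^{1/4},\dots,q^{1/4})\\
&\qquad+135q^{n/2}\chi_n(q^{1/2},q^{1/2},q^{1/2},q^{1/2},1,1,1,1),\\
F_{D_n,E_8}(q)&=\frac{1}{(q)_\infty^{8n-8}}\CT\Big[\Theta(z)^n\prod_{1\leq i<j\leq8}\Big(\frac{z_j}{z_i},\frac{qz_i}{z_j},\frac{1}{z_iz_j},qz_iz_j;q\Big)_\infty\Big].
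\end{align*}
For $X=D_m$ the algebra $\fk$ has two equal summands, and the Nahm sum becomes a sum of squares. Put
\[
\vartheta_0(x)=(-q^{1/2}x,-q^{1/2}/x;q)_\infty,\qquad \vartheta_1(x)=q^{1/8}x^{1/2}(-qx,-1/x;q)_\infty.
\]

\begin{corollary}\label{cor-squares}
Let $n\geq3$ and $m=2p+e\geq4$ with $e\in\{0,1\}$. Let $\Delta_m(x_1,\dots,x_p)$ be the product \eqref{Delta-defn} for $\mathfrak{so}_m$, and put $\phi_k=\vartheta_0^{n-k}\vartheta_1^k$. Then
\begin{align*}
F_{D_n,D_m}(q)=\sum_{k\ \mathrm{even}}\binom nk\phi_k(1)^e\Big(\CT\big[\Delta_m(x)\phi_k(x_1)\cdots\phi_k(x_p)\big]\Big)^2.
\end{align*}
\end{corollary}

As with \eqref{RR}, modularity can be read off from the identities. The exponents are those predicted in \cite[Conjecture 1.1]{WW}.

\begin{corollary}\label{cor-modular}
Let $c=nrh/(h+2n-2)$. Then $q^{-c/24}F_{X,D_n}(q)$ and $q^{-(nr-c)/24}F_{D_n,X}(q)$ are modular functions for a congruence subgroup.
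\end{corollary}

The proofs realize $F_{X,Y}$ as the character of a joint kernel of Virasoro operators, one for each node of $Y$. The Virasoro vectors are those of Goddard, Kent and Olive \cite{GKO}, in the lattice form of Dong, Li, Mason and Norton \cite{DLMN}. For $Y=A_1,A_2$ we use the quasi-particle method of Feigin and Stoyanovsky \cite{FS} and Georgiev \cite{Georgiev}. The passage from rank two to arbitrary $Y$ is modelled on the treatment of kernels of screening operators by Hernandez \cite{Hernandez}. We then identify the kernels by means of $\fk$. For $X$ of type $A$, orthogonal algebras already appear in the thermodynamic Bethe ansatz of Fendley \cite{Fendley}, in the even modulus conjecture of Warnaar and Zudilin \cite{WZ}, and in the level-rank duality of Jiang and Lam \cite{JL}. Milas \cite{Milas} uses the Chevalley involution in a different way, through twining traces on parafermion algebras.

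Section \ref{sec-pre} recalls what we need about lattice vertex algebras and affine Lie algebras. Section \ref{sec-char} interprets $F_{X,Y}$ as a character. The pairs $(X,D_n)$ and $(D_n,X)$ are treated in Sections \ref{sec-XD} and \ref{sec-DX}.

\section{Preliminaries}\label{sec-pre}

\subsection{Lattice vertex algebras}
We refer to \cite{FLM,Dong}. Let $R$ be a positive definite even lattice. Choose a bilinear cocycle $\epsilon:R\times R\to\{\pm1\}$ with $\epsilon(\beta,\beta)=(-1)^{|\beta|^2/2}$, and let $e^\beta$ be the basis of the twisted group algebra. Let $S$ be the symmetric algebra on the symbols $u(-m)$, with $u\in\mathbb{C}\otimes R$ and $m\geq1$. Modules of the vertex algebra $V_R$ are completely reducible, and the irreducible ones are
\[
V_C=\bigoplus_{\gamma\in C}Se^\gamma,\qquad C\in R^*/R.
\]
They are graded by \emph{energy}: $e^\gamma$ has energy $|\gamma|^2/2$, and $u(-m)$ raises energy by $m$. We write $\ch$ for the graded dimension.

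Put $E(\beta,w)=\exp\big(\sum_{m\geq1}\beta(-m)w^m/m\big)$. Then
\[
Y(e^\beta,w)=E(\beta,w)\exp\Big(-\sum_{m\geq1}\beta(m)\frac{w^{-m}}{m}\Big)e_\beta w^{\beta(0)},
\]
where $e_\beta$ commutes with $S$ and sends $e^\gamma$ to a nonzero multiple of $e^{\beta+\gamma}$. Hence, up to a nonzero constant, $Y(e^{\beta_1},w_1)\cdots Y(e^{\beta_p},w_p)e^\gamma$ equals
\begin{align}\label{eq-product}
\prod_aw_a^{(\beta_a,\gamma)}\prod_{a<a'}(w_a-w_{a'})^{(\beta_a,\beta_{a'})}\cdot\prod_aE(\beta_a,w_a)\,e^{\gamma+\beta_1+\cdots+\beta_p}.
\end{align}
The scalar factor is an invertible iterated Laurent series, so deleting it does not change the span of the coefficients.

For a vector $v$ of energy $2$, let $L_0[v]$ be the coefficient of $w^{-2}$ in $Y(v,w)$. For a sublattice $R'$, put $\omega(R')=\frac12\sum_iu_i(-1)^2$, where the $u_i$ form an orthonormal basis of its span.

We write $V=V_Q$, with vacuum $\mathbf 1$ and conformal vector $\omega=\omega(Q)$. Its subspace of energy $1$ is $\fg$, with $(e^\alpha,e^{-\alpha})=-1$ for roots $\alpha$, and $V$ is the basic module of $\widehat{\fg}$. The sum of all irreducible $V$-modules is denoted by $V_P$. The Chevalley involution is the automorphism $\theta$ of $V$ given by $e^\beta\mapsto e^{-\beta}$ and $u(-m)\mapsto-u(-m)$. Thus $\fk$ has the orthogonal basis
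\begin{align}\label{eq-k}
k_\alpha=e^\alpha+e^{-\alpha}\quad(\alpha>0),\qquad(k_\alpha,k_\alpha)=-2,\qquad k_\alpha(-1)k_\alpha=-\alpha(-1)^2.
\end{align}
In the subgroup $\mathrm{SL}_2$ of $G$ attached to $\alpha$, the element $\ii k_\alpha$ is conjugate to $\alpha$, and
\begin{align}\label{eq-M}
\exp(\pi k_\alpha)=\exp(\pi\ii\alpha).
\end{align}
This shows that $\exp(\pi\ii\delta)\in K$ for all $\delta\in Q$.

\begin{lemma}\label{lem-k}
The algebra $\fk$ is generated by the $k_\alpha$ with $\alpha$ simple. Its Killing form is $(h-2)(\cdot,\cdot)$.
\end{lemma}
\begin{proof}
We have $[k_\alpha,k_\beta]=\pm k_{\alpha+\beta}$ if $(\alpha,\beta)=-1$, and $[k_\alpha,k_\beta]=0$ if $(\alpha,\beta)=0$. The first claim follows by induction on the height of a root. Since $\sum_{\beta>0}(\alpha,\beta)^2=2h$, exactly $2h-4$ positive roots $\beta$ satisfy $(\alpha,\beta)=\pm1$. The operator $(\ad k_\alpha)^2$ is $-1$ on the corresponding $k_\beta$ and $0$ on the others, so its trace is $(h-2)(k_\alpha,k_\alpha)$. Finally, $\fk$ is graded by $Q/2Q$. For distinct positive roots we have $0<|\alpha+\beta|^2<8$, so $\alpha+\beta\notin2Q$ and $\ad k_\alpha\ad k_\beta$ has trace zero.
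\end{proof}

\subsection{Affine Lie algebras}
We refer to \cite[Chapters 10--13]{Kac}. Let $\fa$ be $\fg$ or $\fk$, and write its Killing form as $2g(\cdot,\cdot)$, so that $g=h$ or $g=h/2-1$. The algebra $\fa$ is semisimple, except that $\fk$ is one-dimensional for $X=A_1$. The affine algebra $\widehat{\fa}$ acts diagonally and unitarily on $V_P^{\otimes k}$, at level $k$ with respect to $(\cdot,\cdot)$. This space is therefore a direct sum of irreducible integrable highest weight modules $\cL_k(\lambda)$, which are Fock modules in the abelian case.

Let $x_s,x^s$ be dual bases of $\fa$. The Sugawara vector of the diagonal action is
\[
\omega_\fa=\frac{1}{2(k+g)}\sum_sx_s(-1)x^s(-1)\mathbf 1\in V^{\otimes k}.
\]
The operator $L_0[\omega_\fa]$ has eigenvalue $(\lambda,\lambda+2\rho_\fa)/2(k+g)$ on the highest weight vector of $\cL_k(\lambda)$. For $k=1$ we have $\omega_\fg=\omega$. We also have $\omega_\fk=\omega$, by \eqref{eq-k} and $\sum_{\alpha>0}\alpha(-1)^2=2h\omega$. Superscripts will indicate tensor factors. With $\Omega_\fa^{ij}=\sum_sx_s^{(i)}x^{s(j)}$, expanding $\omega_\fa$ gives
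\begin{align}\label{eq-coset}
\sum_{j=1}^k\omega^{(j)}-\omega_\fa=\frac{1}{k+g}\sum_{i<j}\big(\omega^{(i)}+\omega^{(j)}-\Omega_\fa^{ij}\big).
\end{align}
We call $L_0$ of this vector the \emph{coset operator} of $\fa$. It commutes with $\widehat{\fa}$ and is positive semidefinite \cite{GKO}.

\begin{lemma}\label{lem-Cartan}
On $\cL_1(\lambda_1)\otimes\cdots\otimes\cL_1(\lambda_k)\subset V^{\otimes k}$, the lowest eigenspace of the coset operator is the submodule $\cL_k(\lambda_1+\cdots+\lambda_k)$ generated by the product of the highest weight vectors.
\end{lemma}
\begin{proof}
The abelian case is clear. In the semisimple case we treat each simple ideal separately. Let $\widehat\lambda$ be the affine weight of the product of the highest weight vectors. On a summand with affine highest weight $\widehat\mu$, the coset operator equals a constant minus $|\widehat\mu+\widehat\rho|^2/2(k+g)$. For every summand other than the stated one, $\widehat\lambda-\widehat\mu$ is a nonzero sum of simple roots. Both weights are dominant, so
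\[
|\widehat\lambda+\widehat\rho|^2-|\widehat\mu+\widehat\rho|^2=(\widehat\lambda-\widehat\mu,\widehat\lambda+\widehat\mu+2\widehat\rho)>0.\qedhere
\]
\end{proof}

Let $\Lambda_0\subset\Lambda$ be the coroot lattice of $\fk$. The Weyl--Kac formula for $\widehat{\fk}$ reads
\begin{align}\label{eq-WK}
\Delta(z)\ch\cL_n(\lambda)(z)=\sum_{\beta\in\Lambda_0}\sum_{w\in W}\sgn(w)q^{\frac{|\lambda+\rho+N\beta|^2-|\rho|^2}{2N}}z^{w(\lambda+\rho+N\beta)-\rho},
\end{align}
where $z$ records the $\ft$-weight. It also holds in the abelian case, where $\Lambda_0=0$.

\subsection{Twisted modules}
Let $y\in\fg$ be semisimple with $\exp(4\pi\ii y)=1$. Following Li \cite{Li}, let $V^y$ be the space $V$ with the vertex operators
\[
Y^y(v,w)=Y\Big(w^{y(0)}\exp\Big(-\sum_{m\geq1}\frac{y(m)}{m}(-w)^{-m}\Big)v,\,w\Big).
\]
This is a $V$-module twisted by the automorphism $\exp(2\pi\ii y)$. If $y\in\fh$, it is the sum of the Fock spaces with weights in $Q+y$, and its isomorphism class depends only on $Q+y$.

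The power $(V^y)^{\otimes n}$ is obtained from $V^{\otimes n}$ by the same formula, with $y$ acting diagonally. Its energy operator is therefore
\begin{align}\label{eq-twisted-energy}
L_0+y(0)+\tfrac n2|y|^2,
\end{align}
where $L_0$ is the old one. A vector of $V^{\otimes n}$ killed by all $y(m)$ with $m\geq0$ keeps its old vertex operator.

\begin{lemma}\label{lem-twist}
If $x\in\fh$ and $\exp(2\pi\ii x)=\exp(2\pi\ii y)$ in $G$, then $V^x\cong V^y$.
\end{lemma}
\begin{proof}
Let $Z$ be the identity component of the centralizer of this element. Its Lie algebra contains $y$ and has $\fh$ as a Cartan subalgebra. Choose $\sigma\in Z$ with $\sigma y\in\fh$. Then $\sigma y-x\in Q$, so $V^{\sigma y}\cong V^x$. The map $\sigma:V\to V$ conjugates $Y^y(v,w)$ into $Y^{\sigma y}(\sigma v,w)$. The zero modes of the Lie algebra of $Z$ preserve the finite-dimensional energy spaces of $V^y$. Exponentiating them gives an operator $\widetilde\sigma$ that conjugates $Y^y(v,w)$ into $Y^y(\sigma v,w)$. Hence $\sigma\widetilde\sigma^{-1}$ is an isomorphism $V^y\to V^{\sigma y}$.
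\end{proof}

\section{Nahm sums as characters of joint kernels}\label{sec-char}

\subsection{Statement and leading terms}
Let $Y$ be a simply laced Dynkin diagram of finite type, with root lattice $Q_Y$ and weight lattice $P_Y$. Denote its simple roots by $b$ and its fundamental weights by $\varpi_b$. Each $\gamma\in Q\otimes P_Y$ is uniquely $\sum_b\gamma_b\otimes\varpi_b$ with $\gamma_b\in Q$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $X$ and put $Q^+=\sum_i\mathbb{N}\alpha_i$. For $\nu=\sum_im_i\alpha_i\in Q^+$ put $(q)_\nu=\prod_i(q)_{m_i}$, and set $1/(q)_\nu=0$ for $\nu\notin Q^+$. Then
\begin{align}\label{eq-F-lattice}
F_{X,Y}(q)=\sum_{\gamma\in Q\otimes P_Y}\frac{q^{|\gamma|^2/2}}{\prod_b(q)_{\gamma_b}}.
\end{align}

Put $R=Q\otimes Q_Y$. All inner products in $Q\otimes b$ are even. Hence there is a multiplicative map $s_b$ from $Q$ to the twisted group algebra of $R$ with $s_b(\beta)\in\mathbb{C}^\times e^{\beta\otimes b}$. Choose one for each $b$ and define
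\begin{align}\label{eq-vb}
v_b=\frac{1}{h+2}\Big(2\omega(Q\otimes b)+\sum_{\alpha}s_b(\alpha)\Big)\in V_R,
\end{align}
where $\alpha$ runs over all roots of $X$. For a coset $C$ of $R$ in $Q\otimes P_Y$, let $\cK_b$ be the kernel of $L_0[v_b]$ on $V_C$.

\begin{proposition}\label{prop-char}
For every such coset $C$,
\begin{align}\label{eq-char}
\ch\bigcap_b\cK_b=\sum_{\gamma\in C}\frac{q^{|\gamma|^2/2}}{\prod_b(q)_{\gamma_b}}.
\end{align}
\end{proposition}

Define the \emph{height} to be the linear function that equals $1$ on every $\alpha_i\otimes b$, and give $Se^\gamma$ the height of $\gamma$. The \emph{leading term} of a nonzero vector is its nonzero component of greatest height. For a subspace $\cK$ graded by energy, let $\gr\cK$ be the span of the leading terms of its elements. Then $\ch\gr\cK=\ch\cK$. Every nonzero element of $\gr\cK$ of a single height is a leading term.

For $\nu=\alpha_{i_1}+\cdots+\alpha_{i_p}\in Q^+$ and $\lambda\neq0$ in the span of $Q_Y$, let $\cE_\nu(\lambda)$ be the span of the coefficients of
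\[
E(\alpha_{i_1}\otimes\lambda,w_1)\cdots E(\alpha_{i_p}\otimes\lambda,w_p).
\]
Put $\cE_\nu(\lambda)=0$ for $\nu\notin Q^+$. We call $i_a$ the color of $w_a$. Applying homogeneous linear functionals to this product gives exactly the homogeneous polynomials in the power sums of the variables of each color. Thus $\cE_\nu(\lambda)$ is the graded dual of the space of polynomials symmetric in each color, and
\begin{align}\label{eq-chE}
\ch\cE_\nu(\lambda)=1/(q)_\nu.
\end{align}
Let $S(H)\subset S$ be generated by the $u(-m)$ with $u\in\fh\otimes H$. Define
\begin{align}\label{eq-Wb}
\cW_b=\bigoplus_{\gamma\in C}\cE_{\gamma_b}(b/2)\,S(b^\perp)\,e^\gamma.
\end{align}
Here $b/2$ may be replaced by any $\lambda$ with $(\lambda,b)=1$, because $E(\alpha_i\otimes(\lambda-b/2),w)$ is an invertible series over $S(b^\perp)$.

Take $\lambda=\varpi_b$ and write $S=\bigotimes_bS(\varpi_b)$. Since $b^\perp$ is spanned by the other fundamental weights, membership in $\cW_b\cap Se^\gamma$ restricts only the factor $S(\varpi_b)$. This has two consequences. First,
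\begin{align}\label{eq-W-intersection}
\bigcap_b\cW_b=\bigoplus_{\gamma\in C}\Big(\bigotimes_b\cE_{\gamma_b}(\varpi_b)\Big)e^\gamma,
\end{align}
whose character is the right side of \eqref{eq-char}. Second, $V_C$ has a basis, homogeneous for energy and height, such that each $\cW_b$ is spanned by a subset of it. We shall prove
\begin{align}\label{eq-gr}
\gr\bigcap_b\cK_b=\bigcap_b\cW_b,
\end{align}
which implies the proposition.

This statement does not depend on the choice of the $s_b$. Indeed, two choices differ by a character $\varphi$ of $R=\bigoplus_bQ\otimes b$. Extend $\varphi$ to $Q\otimes P_Y$. Multiplying each $Se^\gamma$ by $\varphi(\gamma)$ carries one system of kernels to the other and preserves heights and all $\cW_b$.

The constructions are also compatible with a subdiagram $Y'\subset Y$. Splitting $C$ into cosets of $Q\otimes Q_{Y'}$ writes $V_C$ as a direct sum of spaces $V_{C'}\otimes S'$. Here $C'$ is a coset in $Q\otimes P_{Y'}$ and $S'$ is a Fock space for the orthogonal directions. On each summand the heights for $Y$ and $Y'$ differ by a constant. For $b\in Y'$, the spaces $\cK_b$ and $\cW_b$ are the direct sums of the corresponding subspaces of the $V_{C'}$, tensored with $S'$.

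\subsection{Diagrams of rank one and two}
Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\Z^k$ and put $\lambda_p=\varepsilon_1+\cdots+\varepsilon_p$. For the simple roots $b=\varepsilon_p-\varepsilon_{p+1}$ of $A_{k-1}$, the space $V^{\otimes k}=V_{Q\otimes\Z^k}$ splits in the way just described. Every coset $C'$ occurs, since $\Z^k$ projects onto the weight lattice of $A_{k-1}$. We extend the height by zero on $Q\otimes\lambda_k$.

For $b=\varepsilon_i-\varepsilon_j$ we may take $s_b(\beta)=(e^\beta)^{(i)}(e^{-\beta})^{(j)}$. Then
\begin{align}\label{eq-GKO}
v_{\varepsilon_i-\varepsilon_j}=\frac{1}{h+2}\big(\omega^{(i)}+\omega^{(j)}-\Omega_\fg^{ij}\big).
\end{align}
By \eqref{eq-coset}, $L_0[v_b]$ is the coset operator of $\fg$ on the factors $i,j$. Let $M_k\subset V^{\otimes k}$ be the $\widehat{\fg}$-module generated by the vacuum. Then $M_k\subset\bigcap_b\cK_b$, with equality for $k=2$ by Lemma \ref{lem-Cartan}. As in \eqref{eq-W-intersection}, the intersection of the $\cW_b$ in $V^{\otimes k}$ is
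\[
\cW^{(k)}=\bigoplus_{\beta_1,\dots,\beta_k\in Q}\cE_{\beta_1-\beta_2}(\lambda_1)\cdots\cE_{\beta_{k-1}-\beta_k}(\lambda_{k-1})\,S(\lambda_k)\,e^{\beta_1}\otimes\cdots\otimes e^{\beta_k}.
\]
The next lemma is in substance contained in \cite{Georgiev,BKP}. We include a proof of the form we need.

\begin{lemma}\label{lem-A}
We have $\cW^{(k)}\subset\gr M_k$, with equality for $k=2$.
\end{lemma}
\begin{proof}
Let $x_i(w)=\sum_jY(e^{\alpha_i},w)^{(j)}$ be the diagonal current. Since $Y(e^{\alpha_i},w)^2=0$,
\[
\frac{x_i(w)^p}{p!}=\sum_{|J|=p}\ \prod_{j\in J}Y(e^{\alpha_i},w)^{(j)}.
\]
The unique term of greatest height has $J=\{1,\dots,p\}$. It is the vertex operator of $\alpha_i\otimes\lambda_p$. Apply products of these fields, with $1\leq p<k$, to the extremal vectors $(e^\beta)^{\otimes k}\in M_k$. Take linear combinations of coefficients and multiply by $S(\lambda_k)$. The resulting vectors lie in $M_k$, and by \eqref{eq-product} their top components span $\cW^{(k)}$.

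For $k=2$ it remains to prove the coefficientwise inequality
\begin{align}\label{eq-bound}
\ch M_2\leq\ch\cW^{(2)}=\frac{1}{(q)_\infty^r}\sum_{\beta\in Q}\sum_{\nu\in Q^+}\frac{q^{|\beta|^2+(\beta,\nu)+|\nu|^2/2}}{(q)_\nu}.
\end{align}
Let $U_p$ be the span of the coefficients of
\[
u\,(e_\beta\otimes e_\beta)\,x_{i_1}(w_1)\cdots x_{i_{p'}}(w_{p'})\mathbf 1,\qquad u\in S(\lambda_2),\quad\beta\in Q,\quad p'\leq p.
\]
Taking the commutator of $x_i(w)$ with a diagonal Heisenberg mode, or conjugating it by $e_\beta\otimes e_\beta$, only multiplies it by a monomial. Hence $U_p$ is stable under these operators, and so under the modes of every $Y(e^\beta\otimes e^\beta,w)$. For the same reason the modes of $x_i(w)$ map $U_p$ into $U_{p+1}$. A mode of $e^{-\alpha_i}\otimes e^{-\alpha_i}$ takes $e^{\alpha_i}\otimes\mathbf 1+\mathbf 1\otimes e^{\alpha_i}$ to a nonzero multiple of $e^{-\alpha_i}\otimes\mathbf 1+\mathbf 1\otimes e^{-\alpha_i}$. Therefore $\bigcup_pU_p$ is stable under $\widehat{\fg}$, and it contains $M_2$.

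Fix $\nu=\sum_im_i\alpha_i=\alpha_{i_1}+\cdots+\alpha_{i_p}$ with $i_1\leq\cdots\leq i_p$, and put
\[
H_\nu=\prod_{\substack{a<a'\\(\alpha_{i_a},\alpha_{i_{a'}})=-1}}(w_a-w_{a'})\cdot x_{i_1}(w_1)\cdots x_{i_p}(w_p)\mathbf 1.
\]
By locality, $H_\nu$ is a power series, symmetric in each color, and its currents may be reordered freely. Its coefficients span the coefficients of the product of these currents, taken in any order, on the vacuum. Since $x_i(w)^2=2Y(e^{\alpha_i}\otimes e^{\alpha_i},w)$, the coefficients of $H_\nu$ lie in $U_{p-2}$ once two variables of the same color are set equal. By symmetry, the image of $H_\nu$ modulo $U_{p-1}$ is divisible by $(w_a-w_{a'})^2$ for every such pair. The product of these squares has degree $\sum_im_i(m_i-1)$.

A coefficient of $H_\nu$ of degree $d$ has energy $p+d-\sum m_im_j$, where the sum is over the edges $ij$ of $X$. So the coefficients span a subspace of $U_p/U_{p-1}$ of character at most $q^{|\nu|^2/2}/(q)_\nu$. The operator $e_\beta\otimes e_\beta$ adds $|\beta|^2+(\beta,\nu)$ to their energies, and $\ch S(\lambda_2)=(q)_\infty^{-r}$. This proves \eqref{eq-bound}.
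\end{proof}

\begin{lemma}\label{lem-rank2}
For every $Y$, every $C$ and all simple roots $b,b'$,
\[
\gr\cK_b=\cW_b,\qquad\gr(\cK_b\cap\cK_{b'})=\cW_b\cap\cW_{b'}.
\]
\end{lemma}
\begin{proof}
By compatibility with subdiagrams, we may assume that $Y$ is $A_1$, $A_1+A_1$ or $A_2$. The first case is Lemma \ref{lem-A} with $k=2$. The second is a tensor product of two instances of the first. For the third we work in $V^{\otimes3}$, where
\[
\cW_b\cap\cW_{b'}\subset\gr M_3\subset\gr(\cK_b\cap\cK_{b'})\subset\gr\cK_b\cap\gr\cK_{b'}=\cW_b\cap\cW_{b'}.\qedhere
\]
\end{proof}

\subsection{Arbitrary diagrams}
\begin{proof}[Proof of Proposition \ref{prop-char}]
By Lemma \ref{lem-rank2}, the left side of \eqref{eq-gr} lies in the right side. For the converse, fix an energy. Only finitely many heights occur, and they differ by integers. Let $\pi_t$ be the projection onto the components of height at least $t$. A vector of height $t_0$ in $\bigcap_b\cW_b$ lies in $\bigcap_b\pi_{t_0}\cK_b$. We extend it downwards one height at a time. When $t$ is below all heights, $\pi_t$ is the identity, and we obtain an element of $\bigcap_b\cK_b$ with the given leading term.

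So let $u\in\bigcap_b\pi_{t+1}\cK_b$, and put
\[
Z_b=\{v\text{ of height }t:\ u+v\in\pi_t\cK_b\}.
\]
This is a coset of the height $t$ part of $\gr\cK_b=\cW_b$. We must show that the $Z_b$ have a common point.

Fix $b$ and $b'$. If $u\neq0$, its leading term lies in $\cW_b\cap\cW_{b'}$. By Lemma \ref{lem-rank2} it is the leading term of some $u_1\in\cK_b\cap\cK_{b'}$. Replace $u$ by $u-\pi_{t+1}u_1$ and repeat. After finitely many steps we find $\widetilde u\in\cK_b\cap\cK_{b'}$ with $\pi_{t+1}\widetilde u=u$. Its component of height $t$ lies in $Z_b\cap Z_{b'}$. Thus any two of the $Z_b$ meet.

In the basis described after \eqref{eq-W-intersection}, each $Z_b$ is defined by prescribing the values of certain coordinates. Since any two of the sets meet, no two prescriptions conflict. Hence all of them can be satisfied at once.
\end{proof}

\section{The pairs $(X,D_n)$}\label{sec-XD}

From now on
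\[
R=Q\otimes Q_{D_n}=\{(\beta_1,\dots,\beta_n)\in Q^n:\beta_1+\cdots+\beta_n\in2Q\},
\]
so that $V_R\subset V^{\otimes n}$. The positive roots of $D_n$ are $\varepsilon_i\pm\varepsilon_j$ with $i<j$. Define $v_{\varepsilon_i-\varepsilon_j}$ by \eqref{eq-GKO}, and put $v_{\varepsilon_i+\varepsilon_j}=\theta^{(j)}v_{\varepsilon_i-\varepsilon_j}$. These vectors have the form \eqref{eq-vb}, and the operators $L_0[v_b]$ are positive semidefinite. Since $\theta$ fixes $\fk$, every $v_b$ is killed by the nonnegative modes of the diagonal $\widehat{\fk}$. Let $U\subset V^{\otimes n}$ be the joint kernel of the $L_0[v_b]$ with $b$ simple.

\begin{lemma}\label{lem-U}
The space $U$ is the kernel of the coset operator of $\fk$ on $V^{\otimes n}$.
\end{lemma}
\begin{proof}
The module $M_2$ consists of symmetric tensors. So every element of $U$ is fixed by the adjacent transpositions of the factors, and hence by all permutations. Permutations carry the $v_b$ with $b$ simple to all the $v_b$. Thus $U$ is the joint kernel of the $L_0[v_b]$ for all $b>0$.

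We have $\Omega_\fg^{ij}+\theta^{(j)}\Omega_\fg^{ij}=2\Omega_\fk^{ij}$. Therefore \eqref{eq-coset} becomes
\begin{align}\label{eq-key}
\sum_{j=1}^n\omega^{(j)}-\omega_\fk=\frac{h+2}{2N}\sum_{b>0}v_b.
\end{align}
The kernel of a sum of positive semidefinite operators is their joint kernel.
\end{proof}

\begin{lemma}\label{lem-chU}
The character of $U$, graded by energy and $\ft$-weight, is $\chi_n(z)$.
\end{lemma}
\begin{proof}
In this proof we use the lattice realization of $V$ attached to $\fh'\supset\ft$. Its root lattice meets $\ft$ in $\Lambda$. For $\gamma\in\Lambda$ we thus have a vector $e^\gamma$ and an operator $e_\gamma$. If $[\gamma,x]=mx$, conjugation by $e_\gamma$ multiplies $Y(x,w)$ by $(-w)^{-m}$, up to an added scalar multiple of $w^{-1}$ when $m=0$. Hence $e_\gamma$ normalizes $\widehat{\fk}$. Let $\cL_1(0)$ be the $\widehat{\fk}$-module generated by the vacuum. Then $V(\gamma)=e_\gamma\cL_1(0)$ is an irreducible $\widehat{\fk}$-module.

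We claim that $\sum_{\gamma\in\Lambda}V(\gamma)=V$. The sum is stable under $\widehat{\fk}$ and all $e_\gamma$, hence under the modes of all $Y(e^\gamma,w)$ with $\gamma\in\Lambda$. The elements of $\fg$ whose modes preserve it form a subalgebra $\mathfrak s\supset\fk$. Cartan subalgebras of $\fk$ are conjugate, so we may assume that $\gamma=\ii k_{\alpha_1}$ lies in $\ft$. Then $\gamma\in\Lambda$ is a root for $\fh'$, and $e^{\pm\gamma}$ span the $\pm2$ eigenspaces of $\ad\gamma$. They therefore generate the $\mathfrak{sl}_2$ attached to $\alpha_1$, which lies in $\mathfrak s$. If $\mathfrak s$ contains $\alpha_i$ and $j$ is adjacent to $i$, then $k_{\alpha_j}$ and $[\alpha_i,k_{\alpha_j}]$ generate the $\mathfrak{sl}_2$ attached to $\alpha_j$. So $\mathfrak s=\fg$, and the claim follows from the irreducibility of $V$.

For $\beta\in\Lambda_0$, the module $\cL_1(0)$ has an extremal vector of weight $\beta$ and energy $|\beta|^2/2$. The only such vectors of $V$ are the multiples of $e^\beta$. Hence $V(\gamma)$ depends only on $\gamma+\Lambda_0$. Each class in $\Lambda/\Lambda_0$ has a unique representative with $(a,\gamma)\in\{0,1\}$ for all $a\in\Psi^+$. Let $\mathcal J$ be the set of these representatives. For $\gamma\in\mathcal J$, the vector $e^\gamma$ is a highest weight vector. Therefore
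\[
V=\bigoplus_{\gamma\in\mathcal J}\cL_1(\gamma).
\]
By Lemma \ref{lem-k}, each $\gamma\in\mathcal J$ satisfies $(2\rho,\gamma)=\sum_{a\in\Psi^+}(a,\gamma)^2=(N-n)|\gamma|^2$. By Lemma \ref{lem-Cartan}, the lowest eigenvalue of the coset operator on $\cL_1(\gamma_1)\otimes\cdots\otimes\cL_1(\gamma_n)$ is then
\[
\frac12\sum_j|\gamma_j|^2-\frac{|\sum_j\gamma_j|^2+(N-n)\sum_j|\gamma_j|^2}{2N}=\frac{1}{2N}\sum_{i<j}|\gamma_i-\gamma_j|^2.
\]
It vanishes only when all $\gamma_j$ are equal. Lemmas \ref{lem-Cartan} and \ref{lem-U} now give
\begin{align}\label{eq-U}
U=\bigoplus_{\gamma\in\mathcal J}\cL_n(n\gamma)=\bigoplus_{\gamma\in\mathcal J}e_\gamma^{\otimes n}\cL_n(0).
\end{align}

The operator $e_\gamma^{\otimes n}$ acts on characters by $T_\gamma f(z)=z^{n\gamma}q^{n|\gamma|^2/2}f(zq^\gamma)$. By Lemma \ref{lem-k} we have $\sum_{a\in\Psi^+}(a,\gamma)a=(N-n)\gamma$. The quasi-periodicity of the factors in \eqref{Delta-defn} therefore gives
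\[
T_\gamma\Big(\frac1\Delta\Big)=\frac{(-1)^{(2\rho,\gamma)}q^{\frac N2|\gamma|^2+(\rho,\gamma)}z^{N\gamma}}{\Delta},\qquad w\Big(\frac1\Delta\Big)=\frac{\sgn(w)z^{w\rho-\rho}}{\Delta}.
\]
So \eqref{eq-WK} says that $\ch\cL_n(0)=\sum_{w\in W}\sum_{\beta\in\Lambda_0}wT_\beta(1/\Delta)$. We have $T_\gamma wT_\beta=wT_{w^{-1}\gamma+\beta}$ and $w^{-1}\gamma\in\gamma+\Lambda_0$. Hence \eqref{eq-U} has character $\sum_{w\in W}\sum_{\gamma\in\Lambda}wT_\gamma(1/\Delta)=\chi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
The lattice $Q\otimes P_{D_n}$ is the disjoint union of the sets $(Q+\delta/2)^n$ with $\delta\in Q/2Q$. The diagonal action of $\exp(\pi\ii\delta)$ fixes $V_R$. So $(V^{\delta/2})^{\otimes n}$ is an untwisted $V_R$-module, and its weights show that it is the sum of the $V_C$ with $C\subset(Q+\delta/2)^n$. By Proposition \ref{prop-char}, the joint kernel of the $L_0[v_b]$, $b$ simple, on this module has character
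\begin{align}\label{eq-sector}
\sum_{\beta_1,\dots,\beta_n\in Q+\delta/2}\frac{q^{\frac12(|\beta_1|^2+\cdots+|\beta_n|^2)}}{(q)_{\beta_1-\beta_2}\cdots(q)_{\beta_{n-1}-\beta_n}(q)_{\beta_{n-1}+\beta_n}}.
\end{align}

Choose a $K$-conjugate $y\in\fk$ of $y_\delta$ with $\exp(2\pi\ii y)=\exp(\pi\ii\delta)$. By Lemma \ref{lem-twist}, the same module is $(V^y)^{\otimes n}$. Since $y(m)v_b=0$ for $m\geq0$, the operators $L_0[v_b]$ act there exactly as on $V^{\otimes n}$. The joint kernel is therefore $U$, graded by \eqref{eq-twisted-energy}. As $U$ is stable under $K$, Lemma \ref{lem-chU} shows that \eqref{eq-sector} equals $q^{n|y_\delta|^2/2}\chi_n(q^{y_\delta})$. Summing over $\delta$ and using \eqref{eq-F-lattice}, we obtain \eqref{eq-main-1}.
\end{proof}

We close this section by explaining the last column of Table \ref{tab-data}. For $A_{m-1}$, the elements $\exp(\pi\ii\delta)$ are the diagonal sign matrices in $\mathrm{SO}_m$. For $D_m$, they are the two lifts to $\mathrm{Spin}_{2m}$ of each pair $(s,s)$ of such matrices. This gives the first two rows.

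The elements $\exp(\pi k_\alpha/2)\in K$ represent the reflections of $X$. So the class of $\exp(\pi\ii\delta)$ in $K$ depends only on the Weyl group orbit of $\delta$ in $Q/2Q$. In type $E$, the nonzero orbits are represented by a root and by a sum of two orthogonal roots, with the sizes shown. For $E_7$ there is one further class, which gives the nontrivial central element of $G$. If $\delta$ is a sum of orthogonal roots $\beta_l$, then $y=\frac{\ii}{2}\sum_lk_{\beta_l}$ satisfies $\exp(2\pi\ii y)=\exp(\pi\ii\delta)$ by \eqref{eq-M}. After conjugation into $\ft$, the $\ii k_{\beta_l}$ become orthogonal roots of $\fg$ whose root vectors lie outside $\fk$. Such roots have all coordinates equal to $\pm\frac12$, and halving their sums gives the listed points up to $W$.

\section{The dual pairs $(D_n,X)$}\label{sec-DX}

\begin{proof}[Proof of Theorem \ref{thm-2}]
We apply Proposition \ref{prop-char} with $D_n$ as the first diagram and $X$ as the second. The lattice $R$ is unchanged. For a simple root $\alpha$ of $X$, the assignment $\pm\varepsilon_j\mapsto\ii(e^{\pm\alpha})^{(j)}$ extends multiplicatively to $\Z^n$. Let $s_\alpha$ be its restriction to $Q_{D_n}$. The Coxeter number of $D_n$ is $2n-2$, so \eqref{eq-vb} and \eqref{eq-k} give
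\begin{align*}
v_\alpha=\frac{1}{2n}\Big(\frac12\sum_j\alpha^{(j)}(-1)^2-\sum_{i<j}k_\alpha^{(i)}k_\alpha^{(j)}\Big)=\frac{1}{4n}J_\alpha(-1)^2\mathbf 1,\qquad J_\alpha=\ii\sum_jk_\alpha^{(j)}.
\end{align*}
Consequently
\[
L_0[v_\alpha]=\frac{1}{4n}J_\alpha(0)^2+\frac{1}{2n}\sum_{m\geq1}J_\alpha(-m)J_\alpha(m).
\]
On $V_P^{\otimes n}$ the adjoint of $J_\alpha(m)$ is $J_\alpha(-m)$. So the kernel of $L_0[v_\alpha]$ consists of the vectors killed by all $J_\alpha(m)$ with $m\geq0$. By Lemma \ref{lem-k}, these modes generate $\fk[t]$ as $\alpha$ runs over the simple roots. The joint kernel is therefore the space $I$ of $\fk[t]$-invariants in $V_P^{\otimes n}$.

By \eqref{eq-M}, every vector of $I$ is fixed by the diagonal action of each $\exp(\pi\ii\alpha)$. Hence it involves only weights $(\mu_1,\dots,\mu_n)\in P^n$ with $\sum_j\mu_j\in2P$. These weights form the lattice $P\otimes Q_{D_n}$. Thus Proposition \ref{prop-char} and \eqref{eq-F-lattice} give
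\[
F_{D_n,X}(q)=\ch I.
\]

Decomposing $V_P^{\otimes n}$ under $\widehat{\fk}$, we obtain
\[
\frac{\Theta(z)^n}{(q)_\infty^{nr}}=\sum_\lambda B_\lambda(q)\ch\cL_n(\lambda)(z).
\]
Here $B_0=\ch I$, because $I$ is the space of highest weight vectors of weight $0$. The vectors $\lambda+\rho$ and $\rho$ lie in the interior of the fundamental alcove of $W\ltimes N\Lambda_0$. So $w(\lambda+\rho+N\beta)=\rho$ forces $\lambda=\beta=0$ and $w=1$; this is also clear in the abelian case. By \eqref{eq-WK}, $\CT[\Delta\ch\cL_n(\lambda)]$ is $1$ for $\lambda=0$ and $0$ otherwise. Multiplying by $\Delta$ and taking constant terms proves \eqref{eq-main-2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-squares}]
Here $P'=\Z^m\cup(\Z+\frac12)^m$. By the Jacobi triple product identity,
\[
\frac{\Theta(z)}{(q)_\infty^m}=\prod_{i=1}^m\vartheta_0(z_i)+\prod_{i=1}^m\vartheta_1(z_i).
\]
The two summands of $\fk$ use the variables $z_1,\dots,z_p$ and $z_{p+1},\dots,z_{2p}$, and $z_m=1$ on $\ft$ if $m$ is odd. Expand the $n$-th power in \eqref{eq-main-2} by the binomial theorem. Each constant term then contains two equal factors, one for each set of variables. They vanish for odd $k$, since no exponent is then an integer.
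\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-modular}]
Note that $c=n\dim\fk/N$ is the central charge of $\widehat{\fk}$ at level $n$. For $X=A_1$, the two theorems give theta series of ranks $1$ and $n-1$, divided by $(q)_\infty$ and $(q)_\infty^{n-1}$ respectively, and the claim follows.

Assume $X\neq A_1$. By \eqref{eq-U}, $q^{-c/24}\chi_n$ is a finite sum of normalized characters of integrable modules. By \cite[Chapter 13]{Kac}, it transforms as a Jacobi form of weight $0$, with index given by $n(\cdot,\cdot)$, under a congruence subgroup. Since $2y_\delta\in\Lambda$, each term of \eqref{eq-main-1}, multiplied by $q^{-c/24}$, is its normalized value at a torsion point. Such a value is a modular function for a congruence subgroup.

For the dual sum put $g=h/2-1$. The case $n=0$ of \eqref{eq-WK} is Macdonald's identity, which expands $\Delta$ as a signed sum of terms $q^{(|v|^2-|\rho|^2)/2g}z^{v-\rho}$ with $v\in W\rho+g\Lambda_0$. Let $\bar\mu$ denote the projection of $\mu$ to $\ft$. Then $q^{|\rho|^2/2g}\CT[\Delta\Theta^n]$ is a signed sum, over finitely many lattice cosets of rank $nr$, of the terms
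\[
q^{\frac12\sum_j|\mu_j|^2+\frac{|v|^2}{2g}},\qquad\bar\mu_1+\cdots+\bar\mu_n+v=\rho.
\]
The minimum of this exponent on the real affine space defined by the constraint is $|\rho|^2/2N$. The strange formula $|\rho|^2/2g=\dim\fk/24$ gives $|\rho|^2/2g-|\rho|^2/2N=c/24$. So $q^{c/24}\CT[\Delta\Theta^n]$ is a linear combination of theta series of weight $nr/2$. Dividing by $q^{nr/24}(q)_\infty^{nr}$ completes the proof.
\end{proof}

In summary, the dual sums $F_{X,D_n}$ and $F_{D_n,X}$ come from the algebra $\widehat{\fk}$ at level $n$ and from its commutant in $V^{\otimes n}$. With \cite{Georgiev,BKP,CF}, this gives a closed formula for $F_{X,Y}$ whenever at least one of the two $ADE$ diagrams is classical. For the nine pairs $(E_a,E_b)$ with $a,b\in\{6,7,8\}$, Proposition \ref{prop-char} still applies, but we have no analogue of \eqref{eq-key} and obtain no closed formula.

\end{document}
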